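\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\mathsf e}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\nf}{N_{\rm f}}
\newcommand{\HN}{H^{\rm N}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\q}{\mathfrak q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Ground States for Any Number of Point Particles Interacting Through a Massless Scalar Bose Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many point particles coupled to a massless scalar Bose field, with all cutoffs removed. The masses, the size of the charges, and the statistics are arbitrary, and one particle may be infinitely heavy. We prove that charges of one sign always bind and have a ground state, at rest and at every velocity below the speed of light. For a system at rest we prove that the sign condition is also necessary, unless identical fermions occur among both the positive and the negative charges.
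\end{abstract}

\section{Introduction}\label{sec:intro}

Nelson \cite{ne} showed that the Hamiltonian of finitely many point particles, coupled linearly to a scalar Bose field, exists after an infinite shift of the energy. If the bosons are massless, the force they transmit has Coulomb range and is attractive between like charges. One therefore expects such charges to bind, whatever their number and strength. Hirokawa, Hiroshima, and Spohn \cite{hhs} confirmed this for two small charges, one of which is infinitely heavy. Hiroshima and Matte \cite{hm} later removed the restriction on the size of the charges. In that situation the heavy particle merely produces an external Coulomb potential, and a one-particle problem remains. As soon as two particles can move, their attraction is retarded and is not described by a potential. We treat this general case, including fermions, a nucleus of finite mass, and atoms in uniform motion.

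The particles are labelled by $I=\{1,\dots,N\}$, $N\ge2$. Particle $j$ has position $x_j\in\R^3$, momentum $p_j=-i\nabla_j$, charge $\ch_j\ne0$, and mass $m_j\in(0,\infty]$. At most one mass is infinite, and $J\subset I$ is the set of particles of finite mass. The particles are grouped into species. Members of one species have equal mass and charge and obey either Bose or Fermi statistics; distinguishable particles are species with a single member. The Hilbert space $\cH$ is the corresponding symmetry subspace of $L^2(\R^{3N};\cF)$, where $\cF$ is the symmetric Fock space over $L^2(\R^3)$. Wave functions may carry finitely many spin indices. These are permuted together with the positions, do not enter the Hamiltonian, and are suppressed.

We use units with $\hbar=c=1$ and a frame which moves with velocity $u\in\R^3$, $|u|<1$. The case $u=0$ is that of \cite{hhs}. The boson dispersion relation is then
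\[
\omega(k)=|k|-u\cdot k ,
\]
and $\hf$, $\pf$, $\nf$ are the second quantizations of $\omega$, $k$, and $1$. We write $a(g)=\int\overline{g(k)}a(k)\,dk$ and $\phi(g)=a(g)+a^*(g)$. For a measurable radial function $\chi:\R^3\to[0,1]$ put
\[
v(k)=\frac{1}{\sqrt{2(2\pi)^3|k|}},\qquad
\beta_j(k)=\Big(\omega(k)+\frac{k^2}{2m_j}\Big)^{-1},
\]
\[
G_j(k)=\ch_j\chi(k)v(k)e^{-ik\cdot x_j},\qquad f_j=\beta_jG_j ,
\]
and let $G_S$, $f_S$ denote the sums over $j\in S$. We call $\chi$ a \emph{cutoff} if it vanishes near $0$ and decays exponentially. For a cutoff the Nelson Hamiltonian, with the self-energies subtracted, is
\begin{equation}\label{HN}
\HN_\chi=\sum_{j\in J}\frac{p_j^2}{2m_j}+\hf+\phi(G_I)+\sum_{j\in I}\la G_j,f_j\ra .
\end{equation}
By the Kato--Rellich theorem it is self-adjoint and bounded below. Its form domain $\cQ$ is the space with norm
\[
\|\Psi\|_\cQ^2=\sum_{j\in J}\|p_j\Psi\|^2+\|\hf^{1/2}\Psi\|^2+\|\Psi\|^2 .
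\]

As in \cite{hhs}, both cutoffs are removed after the Gross transformation
\[
U=e^{a(f_{I\setminus J})-a^*(f_{I\setminus J})}\,e^{a(f_J)-a^*(f_J)} .
\]
The quadratic form of $U^*\HN_\chi U$ turns out to be
\begin{equation}\label{form}
\q_\chi(\Psi)=\sum_{j\in J}\frac{t_j(\Psi)}{2m_j}+\|\hf^{1/2}\Psi\|^2+\sum_{i<j}\la\Psi,V_{ij}\Psi\ra ,
\end{equation}
where
\begin{gather*}
t_j(\Psi)=\|\pi_j\Psi\|^2+4\re\la\pi_j\Psi,A_j\Psi\ra+2\|A_j\Psi\|^2+2\re\la\Psi,A_j\cdot A_j\Psi\ra,\\
A_j=a(kf_j),\qquad \pi_j=p_j-\re\la f_J,kf_j\ra,\qquad
V_{ij}=2\re\la G_i,(\omega\beta_i\beta_j-\beta_i-\beta_j)G_j\ra .
\end{gather*}
Here $V_{ij}$ is a function of $x_i-x_j$, understood as a Fourier transform.

\begin{theorem}[removal of the cutoffs]\label{thm:limit}
For arbitrary charges and every $\chi$, including $\chi\equiv1$, the form $\q_\chi$ is closed and bounded below on $\cQ$. Let $H_\chi$ be the associated operator, and write $\q$, $H$ in case $\chi\equiv1$. If $\chi$ runs through a sequence of cutoffs converging to $1$ almost everywhere, then $H_\chi=U^*\HN_\chi U$ converges to $H$ in the norm resolvent sense.
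\end{theorem}

Constructions of this kind at arbitrary coupling are due to Matte and M{\o}ller \cite{mm} and to Hiroshima and Matte \cite{hm}. We include a short proof adapted to our setting.

Let $M=\sum_jm_j$, and let $X$ be the center of mass. If $M=\infty$, then $X$ is the position of the heavy particle. The size of a configuration is measured by
\[
r(x)=\Big(\sum_{j\in J}m_j|x_j-X|^2\Big)^{1/2}.
\]
The total momentum $\sum_jp_j+\pf$ is conserved, so $H=\int^\oplus H(P)\,dP$. The fiber $\cH(P)$ consists of the functions with the prescribed permutation symmetry which satisfy
\[
\Psi(x_1+a,\dots,x_N+a)=e^{ia\cdot(P-\pf)}\Psi(x),\qquad a\in\R^3,
\]
and are square integrable over the plane $\{X=0\}$. The form of $H(P)$ is \eqref{form}, with $x$ integrated over this plane. We identify all fibers by restriction to $\{X=0\}$. If $M=\infty$, then $H(P)$ does not depend on $P$ and is the Hamiltonian with the nucleus fixed at the origin. For $u=0$, masses $(\infty,1)$, and charges $(\ch Z,\ch)$, it is the Hamiltonian of \cite{hhs}.

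We set $E=\inf\sigma(H)$ and $E(P)=\inf\sigma(H(P))$. For $\emptyset\ne S\subset I$, let $E(S)$ be the bottom of the spectrum for the system consisting of the particles in $S$ alone. Its breakup threshold is
\[
\Sigma(S)=\min\{E(S')+E(S\setminus S'):\ \emptyset\ne S'\subsetneq S\},
\]
and $\Sigma=\Sigma(I)$. Our main result is the following.

\begin{theorem}[existence of a ground state]\label{thm:main}
Let $|u|<1$ and let all charges have the same sign. No further condition is imposed on $N$, the masses, the charges, or the statistics.
\begin{itemize}
\item[(i)] The binding energy $\Sigma-E$ is strictly positive.
\item[(ii)] There are momenta $P$ with $E(P)=E$. Every $P$ has this property if $M=\infty$, and $P=0$ has it if $u=0$ and no two particles are identical fermions.
\item[(iii)] For every such $P$, the number $E$ is an eigenvalue of $H(P)$ of finite multiplicity.
\item[(iv)] Every ground state $\Psi$ of $H(P)$ in (iii) lies in the domain of $e^{\lambda r}$ for $\lambda^2<2(\Sigma-E)$ and satisfies
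\[
\|a(k)\Psi\|\le\frac{C\|\Psi\|}{|k|(1+|k|)}\quad\text{for a.e. }k .
\]
In particular $\Psi\in D(\nf^{1/2})$.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} If $M=\infty$, then $u$ is the prescribed velocity of the nucleus. If $M<\infty$, the Galilei factor $e^{iMu\cdot X}$ transforms \eqref{HN} into the Hamiltonian of the rest frame minus $u$ times the total momentum, up to a constant which stays finite as the cutoffs are removed. So Theorem \ref{thm:main} yields a dressed atom at every total momentum where the energy-momentum relation has a supporting plane of slope $|u|<1$, and every such slope occurs. The atom lives in the non-Fock representation belonging to the velocity $u$.

\medskip
Let $I_+$ and $I_-$ be the sets of positively and negatively charged particles.

\begin{theorem}[absence of a ground state]\label{thm:absence}
Let $u=0$, let $I_+$ and $I_-$ be nonempty, and suppose that at least one of them contains no two identical fermions. Then $E=E(I_+)+E(I_-)$, and $E$ is not an eigenvalue of $H(P)$ for any $P$.
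\end{theorem}

For atoms the two theorems give a complete answer.

\begin{corollary}
Let $u=0$. Consider a nucleus of charge $\ch Z\neq0$ and mass in $(0,\infty]$, together with any number $n\ge1$ of identical bosons or fermions of charge $\ch$. Then $E$ is an eigenvalue of some $H(P)$ if and only if $Z>0$.
\end{corollary}

\noindent{\it Remark.} We do not know whether the restrictions on $u$ and on the statistics in Theorem \ref{thm:absence} can be dropped; see Section \ref{sec:outlook}.

\medskip
Earlier existence results can be sorted by the number of mobile particles, by the cutoffs, and by whether binding is assumed or proved. Without cutoffs, the results known to us concern one mobile particle. Besides \cite{hhs}, the work \cite{hm} covers general external potentials under a binding condition. It also proves uniqueness and stronger decay in the boson number, which we do not address. Falconi, Hinrichs, and Valent\'{\i}n Mart\'{\i}n \cite{fhv} obtain ground states for a binding potential and for a free particle at total momentum zero. For a single particle in motion see \cite{fro,bdp} and, at arbitrary coupling but with an ultraviolet cutoff, Hasler, Hinrichs, and Siebert \cite{hahisi}.

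For several particles, Matte and M{\o}ller \cite{mm} construct the renormalized Hamiltonians and bound their energies. With an ultraviolet cutoff, Panati \cite{pa} proves existence for fermions under a binding condition, and Hiroshima and Sasaki \cite{hs} show that the attraction through the field produces a ground state at sufficiently strong coupling. In nonrelativistic QED, where the Coulomb force is put in by hand and an ultraviolet cutoff is kept, the threshold was identified by Griesemer \cite{gr} and binding for many electrons was proved by Lieb and Loss \cite{ll}. Moving atoms are treated by Loss, Miyao, and Spohn \cite{lms}.

The main difficulty is to compare the energy of two distant clusters with the sum of their separate energies. In \cite{gr,ll} this is done by localizing the photons. We instead double the field and rotate continuously from the situation in which the clusters share one field to the one in which each has its own. This is a Hamiltonian analogue of the familiar interpolation between Gaussian processes. The derivative of the energy along the rotation is computed by the pull-through formula and yields Coulomb's law, with an error independent of the cutoffs. No positivity is used, so fermions and $u\neq0$ are covered. Binding then follows by an induction in the manner of Zhislin \cite{zh}. An overlap estimate as in \cite{hhs} is not available at large coupling. In its place we prove compactness of approximate ground states from the regularity of $k\mapsto a(k)\Psi$, an idea which goes back to \cite{ge,gll}.

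Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}. The force between clusters is computed in Section \ref{sec:cluster}, binding is established in Section \ref{sec:binding}, and spatial localization in Section \ref{sec:loc}. Section \ref{sec:number} contains the bounds on hard and soft bosons. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:absence} in Section \ref{sec:opposite}. Two auxiliary estimates are deferred to the appendix.

\section{The limit Hamiltonian}\label{sec:limit}

Constants $c,C>0$ depend only on the particle system and on $u$, unless a subscript says otherwise. We shall mostly use the cutoffs
\[
\chi_\kappa(k)=1_{\{|k|\ge\kappa\}}e^{-\kappa|k|},\qquad0<\kappa\le1/4 ,
\]
and write $\q_\kappa$, $H_\kappa$, $\HN_\kappa$. The value $\kappa=0$ stands for $\chi\equiv1$.

\begin{lemma}[Gross transformation]\label{lem:gross}
If $\chi$ is a cutoff, then $U\cQ=\cQ$ and $\q_\chi$ is the form of $U^*\HN_\chi U$.
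\end{lemma}

\begin{proof}
The Weyl relations give $U^*a(k)U=a(k)-f_I(k)$ and $U^*p_jU=\pi_j+A_j+A_j^*$ for $j\in J$. Since $|k|^sf_j\in L^2$ for all real $s$, both $U$ and $U^*$ preserve $\cQ$. Normal ordering gives
\begin{equation}\label{square}
\|(\pi_j+A_j+A_j^*)\Psi\|^2=t_j(\Psi)-\la\Psi,\phi(k^2f_j)\Psi\ra+\|kf_j\|^2\|\Psi\|^2 ,
\end{equation}
and
\[
U^*(\hf+\phi(G_I))U=\hf+\phi(G_I-\omega f_I)+\la f_I,\omega f_I\ra-2\re\la G_I,f_I\ra .
\]
The field operators $\phi$ cancel by the definition of $\beta_j$. The scalar terms with $i=j$ add up to $-\sum_j\la G_j,f_j\ra$, and the others to $\sum_{i<j}V_{ij}$.
\end{proof}

Let $\mu(k)=|k|^{-1}(1+|k|)^{-3/4}$. This function is square integrable, and $\|(1-\chi_\kappa)\mu\|\le C\kappa^{1/4}$.

\begin{lemma}\label{lem:forms}
Uniformly in $\chi$,
\begin{gather}
c\|\Psi\|_\cQ^2-C\|\Psi\|^2\le\q_\chi(\Psi)\le C\|\Psi\|_\cQ^2,\label{equiv}\\
|\q_\chi(\Psi)-\q(\Psi)|\le C\|(1-\chi)\mu\|\,\|\Psi\|_\cQ^2 .\label{diff}
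\end{gather}
These bounds do not require any permutation symmetry of $\Psi$. They also hold on each fiber, with constants independent of $P$.
\end{lemma}

\begin{proof}
For $i,j\in J$ we have
\[
(|k|^{-1/2}+|k|^{-1/4})|kf_j|\le C\mu,\qquad|k||f_i||f_j|\le C\mu^2 .
\]
The first bound controls $A_j$ and $A_j\cdot A_j$ through Lemma \ref{lem:A1}. The second shows that $\pi_j-p_j$ is bounded. For all $i\ne j$ the integrand of $V_{ij}$ is bounded by $C|k|^{-2}$, hence by $C\mu^2$ for $|k|\le1$ and by $C\mu$ for $|k|>1$. So $V_{ij}$ is bounded in $L^\infty+L^2$, and therefore infinitesimally form bounded by the kinetic energy of the relative motion. This proves the upper bound in \eqref{equiv}. The same estimates, with one factor $\chi$ replaced by $1-\chi$, prove \eqref{diff}.

For the lower bound we follow an idea from \cite{hm}. Split $f_j=f_j^<+f_j^>$ at $|k|=K$, split $A_j$ accordingly, and put $D_j=\pi_j+A_j^<+A_j^{<*}$. By the computation leading to \eqref{square},
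\begin{align*}
t_j(\Psi)={}&\|D_j\Psi\|^2+4\re\la D_j\Psi,A_j^>\Psi\ra+2\|A_j^>\Psi\|^2+2\re\la\Psi,A_j^>\cdot A_j^>\Psi\ra\\
&+\la\Psi,\phi(k^2f_j^<)\Psi\ra-\|kf_j^<\|^2\|\Psi\|^2 .
\end{align*}
With $n(\Psi)=\|(\hf+1)^{1/2}\Psi\|$, Lemma \ref{lem:A1} gives
\[
t_j(\Psi)\ge\tfrac12\|D_j\Psi\|^2-C\|1_{\{|k|>K\}}\mu\|^2n(\Psi)^2-C_K\|\Psi\|\,n(\Psi).
\]
For a fixed large $K$, the first two terms of \eqref{form} are thus at least
\[
\sum_{j\in J}\frac{\|D_j\Psi\|^2}{4m_j}+\frac12n(\Psi)^2-C\|\Psi\|^2 .
\]
Since $\|p_j\Psi\|\le\|D_j\Psi\|+C_Kn(\Psi)$, this is at least $c\|\Psi\|_\cQ^2-C\|\Psi\|^2$. The potentials are absorbed last. Apart from the bound on $V_{ij}$, which involves only relative coordinates, all estimates are pointwise in $x$. They therefore hold on the fibers too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The form is closed and bounded below by \eqref{equiv}. By \eqref{diff} and dominated convergence, the forms converge uniformly on the unit ball of $\cQ$. This implies convergence of the resolvents in norm, even as maps from $\cH$ to $\cQ$.
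\end{proof}

The same proof applies on each fiber. For any linear subspace of the form domain, let $\epsilon_\kappa$ and $\epsilon$ be the infima of $\q_\kappa$ and $\q$ over its unit vectors. Lemma \ref{lem:forms} shows that, for small $\kappa$,
\begin{equation}\label{inf}
|\epsilon_\kappa-\epsilon|\le C\kappa^{1/4}(1+|\epsilon|).
\end{equation}

Under our identification of the fibers, a change from $P$ to $P'$ adds $(m_j/M)(P'-P)$ to $p_j$. So the form domain is the same for all $P$. The forms are locally Lipschitz in $P$, uniformly in $\chi$ and on $\cQ$-bounded sets. Hence $E(P)$ is continuous and $E=\inf_PE(P)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The case $M=\infty$ is clear. If $M<\infty$, then $P=\sum_jp_j+\pf$ gives $|P|\|\Psi\|^2\le C\|\Psi\|_\cQ^2$ on $\cH(P)$. Thus $E(P)\to\infty$ as $|P|\to\infty$, and the infimum is attained.

The last claim follows from the argument of Gross \cite{gross}. On $\{X=0\}$ the operator $\HN_\kappa(P)$ is the sum of $(P-\pf)^2/2M$, the relative kinetic energy, $\hf$, $\phi(G_I)$, and a constant. Let $u=0$ and pass to the Schr\"odinger representation of the field. There $\phi(G_I)$ is a multiplication operator. The semigroups of $\hf$ and of the relative kinetic energy preserve positivity. The operator $e^{-t(P-\pf)^2/2M}$ is a Gaussian average of $e^{iy\cdot(P-\pf)}$, so it is dominated by the same operator with $P=0$. Therefore no term of the form increases when $(P,\Psi)$ is replaced by $(0,|\Psi|)$. In the absence of identical fermions $|\Psi|$ is an admissible state. Letting $\kappa\to0$ gives $E(0)\le E(P)$.
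\end{proof}

We also record the localization formula. For a bounded Lipschitz function $\rho:\R^{3N}\to\mathbb C$, the product rule gives
\begin{equation}\label{IMS}
\q_\chi(\rho\Psi)+\q_\chi(\bar\rho\Psi)=2\re\q_\chi(|\rho|^2\Psi,\Psi)+\sum_{j\in J}\frac1{m_j}\big\||\nabla_j\rho|\Psi\big\|^2 .
\end{equation}
This identity holds pointwise in $x$ before integration. So it is also valid on the fibers, provided multiplication by $\rho$ maps fibers to fibers. For a family of real functions with $\int\xi_\alpha^2\,d\alpha=1$ on the support of $\Psi$, it becomes the IMS formula
\begin{equation}\label{IMS2}
\int\q(\xi_\alpha\Psi)\,d\alpha=\q(\Psi)+\sum_{j\in J}\frac1{2m_j}\int\big\||\nabla_j\xi_\alpha|\Psi\big\|^2d\alpha .
\end{equation}

\section{Interaction between distant clusters}\label{sec:cluster}

In this section the signs of the charges are arbitrary. Write $\ch_S=\sum_{j\in S}\ch_j$, and let $B(a,L)$ be the closed ball with center $a$ and radius $L$. For a closed set $O\subset\R^3$, let $E(S,O)$ be the infimum of the energy of the system $S$ over states which vanish outside $O^S$.

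For disjoint clusters $S',S''$, let $E(S',O';S'',O'')$ be the infimum of the energy of the system $S'\cup S''$ over states which vanish outside $\mathcal O=(O')^{S'}\times(O'')^{S''}$. Here the statistics is imposed only inside each cluster. If $O'$ and $O''$ are at positive distance, then the symmetrization or antisymmetrization of such a state is a sum of copies with disjoint supports. Hence
\begin{equation}\label{symm}
E(S'\cup S'')\le E(S',O';S'',O'').
\end{equation}
We put
\[
\Delta=E(S',O';S'',O'')-E(S',O')-E(S'',O''),\qquad
\Gamma_u(z)=\frac1{4\pi\sqrt{(1-u^2)z^2+(u\cdot z)^2}} .
\]

\begin{proposition}[Coulomb's law for clusters]\label{prop:coulomb}
Let $O'=B(a,L)$.
\begin{itemize}
\item[(i)] If $O''=\{y:|y-a|\ge4L\}$, then $|\Delta|\le C/L$.
\item[(ii)] If $O''=B(b,L)$ and $R=|b-a|\ge5L$, then
\[
|\Delta+\ch_{S'}\ch_{S''}\Gamma_u(b-a)|\le CL/R^2 .
\]
\end{itemize}
\end{proposition}

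\begin{proof}
By \eqref{inf} we may estimate the corresponding quantity $\Delta_\kappa$ for the cutoff $\chi_\kappa$ and then let $\kappa\to0$. The transformation $U$ acts pointwise in $x$ and preserves supports. So we may work with the Hamiltonians \eqref{HN}.

\emph{Step 1: interpolation.} Take two independent copies $a_1,a_2$ of the field. On $L^2(\mathcal O;\cF\otimes\cF)$, with the statistics imposed inside the clusters, consider
\[
K(\theta)=T+H_{{\rm f},1}+H_{{\rm f},2}+\phi_1(G_{S'})+\cos\theta\,\phi_1(G_{S''})+\sin\theta\,\phi_2(G_{S''}).
\]
Here $T$ is the kinetic energy with Dirichlet conditions plus the constants in \eqref{HN}. Let $\epsilon(\theta)=\inf\sigma(K(\theta))$. At $\theta=0$ the second field decouples, and at $\theta=\pi/2$ the two clusters are independent. Thus
\[
\Delta_\kappa=\epsilon(0)-\epsilon(\pi/2).
\]

Fix $\theta$ and $0<\eta\le1$. Choose a unit vector $\Psi$ in the spectral subspace of $K(\theta)$ for the interval $[\epsilon(\theta),\epsilon(\theta)+\eta]$. Its field energy is at most $C_\kappa$. Using $\Psi$ as a trial state at $\theta'$, we get
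\[
\epsilon(\theta')\le\epsilon(\theta)+\eta+(\theta'-\theta)D+C_\kappa(\theta'-\theta)^2,
\]
where
\[
D=2\re\int\la G_{S''}(k)\Psi,a_\perp(k)\Psi\ra\,dk,\qquad a_\perp=-\sin\theta\,a_1+\cos\theta\,a_2 ,
\]
and $|D|\le C_\kappa$. It follows that $\epsilon$ is Lipschitz. Wherever it is differentiable, $\epsilon'(\theta)$ equals every limit point of $D$ as $\eta\to0$.

\emph{Step 2: pull-through.} Put $\widehat K=K(\theta)-\epsilon(\theta)\ge0$. The operator $a_\perp$ commutes with the field seen by $S''$. So the pull-through formula reads
\[
(\widehat K+\omega(k))a_\perp(k)\Psi=\sin\theta\,G_{S'}(k)\Psi+a_\perp(k)\widehat K\Psi .
\]
The last term contributes at most $C_\kappa\eta$ to $D$, because $G_{S''}$ vanishes for $|k|<\kappa$ and $\|(H_{{\rm f},1}+H_{{\rm f},2})^{1/2}\widehat K\Psi\|\le C_\kappa\eta$.

Write the resolvent as the Laplace transform of $e^{-t\widehat K}$, and extend this contraction by zero to all of $L^2(\mathcal O;\cF\otimes\cF)$. Restoring the modes $|k|<\kappa$ costs at most $C\int_{|k|<\kappa}v^2\omega^{-1}dk\le C\kappa$. We obtain
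\begin{equation}\label{D}
D=2\sin\theta\sum_{i\in S',\,j\in S''}\ch_i\ch_j\,\re\int_0^\infty\Lambda^{ij}_t\big(W_\kappa(y-x,t)\big)\,dt+O(\kappa)+O_\kappa(\eta).
\end{equation}
Here $\Lambda_t^{ij}$ is the functional of Lemma \ref{lem:A2} associated with $\Psi$ and $e^{-t\widehat K}$, and
\begin{equation}\label{W}
W_\kappa(z,t)=\int v(k)^2e^{-2\kappa|k|}e^{-t\omega(k)}e^{ik\cdot z}dk=\frac1{4\pi^2}\,\frac1{(z-iut)^2+(t+2\kappa)^2} .
\end{equation}

\emph{Step 3: the kernel.} The real part of the last denominator is at least $(1-u^2)(z^2+t^2)$. Hence, uniformly in $\kappa$,
\[
|\partial_z^\nu W_\kappa(z,t)|\le C(z^2+t^2)^{-1-|\nu|/2},\qquad|\nu|\le4 .
\]
In case (i) we have $|y-x|\ge2L$ for $x\in B(a,2L)$ and $y\in O''$. By Lemma \ref{lem:A2} the integrand in \eqref{D} is at most $C/(L^2+t^2)$ in modulus. So $|\epsilon'|\le C/L+C\kappa$, which proves (i).

In case (ii), $y-x$ lies in $B(b-a,3L)$, a ball at distance at least $2R/5$ from the origin. We apply Lemma \ref{lem:A2} to $W_\kappa(y-x,t)-W_\kappa(b-a,t)$ and find
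\[
\big|\Lambda_t^{ij}\big(W_\kappa(y-x,t)\big)-W_\kappa(b-a,t)\la\Psi,e^{-t\widehat K}\Psi\ra\big|\le CL(R^2+t^2)^{-3/2}.
\]
Since $e^{-t\eta}\le\la\Psi,e^{-t\widehat K}\Psi\ra\le1$, the limit $\eta\to0$ gives, for almost every $\theta$,
\[
\epsilon'(\theta)=\sin\theta\;\ch_{S'}\ch_{S''}\;2\re\int_0^\infty W_\kappa(b-a,t)\,dt+O(L/R^2+\kappa).
\]
Now integrate over $\theta$ and let $\kappa\to0$. It remains to note that, by residues,
\[
2\re\int_0^\infty W_0(z,t)\,dt=\frac1{4\pi^2}\int_\R\frac{dt}{(1-u^2)t^2-2it\,u\cdot z+z^2}=\Gamma_u(z).\qedhere
\]
\end{proof}

\section{Breakup threshold and binding energy}\label{sec:binding}

In this section $\q$, $X$, and $r$ refer to a subsystem $S\subset I$. The first two lemmas hold for arbitrary signs. Lemma \ref{lem:threshold} is the analogue for our model of the result of \cite{gr}.

\begin{lemma}[threshold]\label{lem:threshold}
Let $|S|\ge2$ and $L\ge1$. If $\Psi$ is in the form domain and vanishes for $r<L$, then
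\[
\q(\Psi)\ge(\Sigma(S)-C/L)\|\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
Fix a particle $j_0\in S$. Choose $\ell=cL$ such that $r\ge L$ implies $\max_j|x_j-x_{j_0}|>100^{N+1}\ell$. Put $\ell_s=100^s\ell$ for $s=1,\dots,N$. Let $g:\R^3\to[0,1]$ be smooth, equal to $1$ on $B(0,1/2)$, and supported in $B(0,1)$. For $\alpha=(s,S',a)$, with $\emptyset\ne S'\subsetneq S$ and $a\in\R^3$, define
\[
\zeta_\alpha(x)=\prod_{i\in S'}g\Big(\frac{x_i-a}{\ell_s}\Big)\prod_{j\in S\setminus S'}\Big(1-g\Big(\frac{x_j-a}{8\ell_s}\Big)\Big).
\]
Let $d\alpha$ be counting measure in $s$ and $S'$ times $\ell_s^{-3}da$. The function $Y=(\int\zeta_\alpha^2\,d\alpha)^{1/2}$ is permutation symmetric, and $\int|\nabla\zeta_\alpha|^2d\alpha\le C/L^2$.

We claim that $Y\ge c_1>0$ on $\{r\ge L\}$. The $N$ shells $\{y:\ell_s/4<|y-x_{j_0}|\le9\ell_s\}$ are disjoint, so one of them contains no particle. Let $S'$ be the set of particles enclosed by it. Then $S'\ne S$, and $\zeta_\alpha(x)=1$ for all $a\in B(x_{j_0},\ell_s/4)$. This proves the claim.

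Apply \eqref{IMS2} with $\xi_\alpha=\zeta_\alpha/\max(Y,c_1)$. The localization error is at most $CL^{-2}\|\Psi\|^2$. The state $\xi_\alpha\Psi$ has the prescribed symmetry inside $S'$ and inside $S\setminus S'$. Its support is as in Proposition \ref{prop:coulomb} (i), with radius $\ell_s$. Therefore
\[
\q(\xi_\alpha\Psi)\ge\big(E(S')+E(S\setminus S')-C/L\big)\|\xi_\alpha\Psi\|^2 ,
\]
and integration over $\alpha$ finishes the proof.
\end{proof}

Let $g_L,h_L$ be smooth functions of $r/L$ with $g_L^2+h_L^2=1$, $g_L=1$ for $r\le L$, and $g_L=0$ for $r\ge2L$. Suppose that $\gamma=(\Sigma(S)-E(S))/2>0$. For all large $L$, \eqref{IMS2} and Lemma \ref{lem:threshold} give
\begin{equation}\label{split}
(\q-E(S))(g_L\Psi)+\gamma\|h_L\Psi\|^2\le(\q-E(S))(\Psi)+CL^{-2}\|\Psi\|^2 .
\end{equation}
Both terms on the left are nonnegative.

\begin{lemma}[cost of confinement]\label{lem:confine}
Suppose that $|S|=1$ or $E(S)<\Sigma(S)$. Then $E(S,B(a,L))\le E(S)+C/L^2$ for all $a$ and all large $L$.
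\end{lemma}

\begin{proof}
Take a unit vector $\Psi$ with $\q(\Psi)\le E(S)+L^{-2}$. If $|S|\ge2$, then \eqref{split} shows that $\|g_L\Psi\|^2\ge1/2$ and $(\q-E(S))(g_L\Psi)\le C/L^2$. If $|S|=1$, this is trivially true since $r=0$.

Now localize $X$ in balls of radius $L$, using \eqref{IMS2} with the translates of a fixed bump function. At least one of the pieces, once normalized, has energy at most $E(S)+C/L^2$. In this piece all particles lie in one ball of radius $CL$. Translating it and rescaling $L$ gives the claim.
\end{proof}

\begin{proposition}[strict binding]\label{prop:binding}
If all charges have the same sign, then $E(S)<\Sigma(S)$ for every $S\subset I$ with $|S|\ge2$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. Let $S=S'\cup S''$ be a decomposition which attains $\Sigma(S)$. Lemma \ref{lem:confine} applies to both parts. Confine them to balls of radius $L$ whose centers are a distance $R$ apart. We have $\ch_{S'}\ch_{S''}>0$ and $\Gamma_u(z)\ge1/(4\pi|z|)$. So \eqref{symm} and Proposition \ref{prop:coulomb} (ii) give
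\[
E(S)\le\Sigma(S)-\frac{\ch_{S'}\ch_{S''}}{4\pi R}+\frac C{L^2}+\frac{CL}{R^2}.
\]
For $L=R^{2/3}$ the last two terms are $O(R^{-4/3})$, and the claim follows for large $R$.
\end{proof}

This proves Theorem \ref{thm:main} (i).

\section{Spatial localization}\label{sec:loc}

From here to the end of Section \ref{sec:proof}, all charges have the same sign.

Lemma \ref{lem:threshold} and \eqref{split} hold on every fiber. To see this, apply them to $\int^\oplus\varphi(P)\Psi\,dP$, let $|\varphi|^2$ concentrate at one point, and use the continuity of the forms in $P$. In particular, for all large $L$ and all $\Psi$ in the form domain of $H(P)$,
\begin{equation}\label{tight}
\|h_L\Psi\|^2\le C(\q-E)(\Psi)+CL^{-2}\|\Psi\|^2 .
\end{equation}

\begin{proposition}[exponential decay]\label{prop:decay}
If $H(P)\Psi=E\Psi$ and $0<\lambda<\sqrt{2(\Sigma-E)}$, then $\|e^{\lambda r}\Psi\|<\infty$.
\end{proposition}

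\begin{proof}
This is Agmon's argument, in the form used in \cite{gr}. Let $\xi=h_Le^{\lambda\min(r,n)}$. We have $\sum_{j\in J}|\nabla_jr|^2/m_j=1$, and $\nabla h_L$ is supported in $\{r\le2L\}$. So Lemma \ref{lem:threshold} and \eqref{IMS} give
\[
(\Sigma-E-C/L)\|\xi\Psi\|^2\le(\q-E)(\xi\Psi)\le\tfrac12\lambda^2\|\xi\Psi\|^2+C_{L,\lambda}\|\Psi\|^2 .
\]
Fix $L$ large and let $n\to\infty$.
\end{proof}

\section{Hard and soft boson number bounds}\label{sec:number}

\subsection{Approximate ground states}

Fix $P_0$ with $E(P_0)=E$. Put $\delta=\kappa^{1/8}$, and let $\kappa$ be so small that $\delta\le(1-|u|)/2$. Let $\cH^+$ be the subspace of the fiber in which there are no bosons with $|k|<\kappa$. It reduces $H_\kappa(P)$. Denote by $E^+(P)$ the bottom of the spectrum of $H_\kappa(P)$ on $\cH^+$.

\begin{lemma}\label{lem:ekeland}
For small $\kappa>0$ there is a momentum $P_\kappa$ such that, with $E_\kappa=E^+(P_\kappa)$,
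\begin{gather}
|P_\kappa-P_0|\le C\delta,\qquad|E_\kappa-E|\le C\delta^2,\notag\\
H_\kappa(P_\kappa+k)\ge E_\kappa-\delta|k|\quad\text{on }\cH^+\text{, for all }k\in\R^3 .\label{cone}
\end{gather}
\end{lemma}

\begin{proof}
As in Ekeland's variational principle, let $P_\kappa$ minimize the continuous, coercive function $E^+(P)+\delta|P-P_0|$. Then \eqref{cone} follows from the triangle inequality.

The bosons with $|k|<\kappa$ are free. If their total momentum is $k'$, their energy is at least $(1-|u|)|k'|\ge\delta|k'|$. Together with \eqref{inf}, this gives
\[
E_\kappa+\delta|P_\kappa-P_0|=\inf_{k'}\big(E^+(P_0-k')+\delta|k'|\big)\le\inf\sigma(H_\kappa(P_0))\le E+C\delta^2 .
\]
On the other hand $E_\kappa\ge E-C\delta^2$, again by \eqref{inf}.
\end{proof}

For $\kappa>0$, let $\Psi\in\cH^+$ be a unit vector in the spectral subspace of $H_\kappa(P_\kappa)$ for $[E_\kappa,E_\kappa+\kappa^2]$. We also allow $\kappa=\delta=0$. In that case $\cH^+$ is the whole fiber, $P_\kappa=P_0$, $E_\kappa=E$, and $\Psi$ is any normalized ground state of $H(P_0)$, should there be one. In both cases \eqref{cone} holds and $\|\Psi\|_\cQ\le C$. Moreover $\Theta=(H_\kappa(P_\kappa)-E_\kappa)\Psi$ satisfies $\|\Theta\|_\cQ\le C\kappa^2$.

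On $\cH^+$ define
\[
K(k)=H_\kappa(P_\kappa-k)-E_\kappa+\delta|k|\ge0,\qquad R(k)=\big(K(k)+\omega(k)-\delta|k|\big)^{-1}.
\]
Since $\omega-\delta|k|\ge\omega/2$,
\begin{equation}\label{R}
\|R(k)\|\le C|k|^{-1},\qquad\|R(k)K(k)^{1/2}\|\le C|k|^{-1/2}.
\end{equation}
For a species $s$, let $\ch_s$, $m_s$, $\beta_s$ be the common values of its members, and put $\rho_s(k)=\sum_{j\in s}e^{-ik\cdot x_j}$. Multiplication by $\rho_s(k)$ preserves the statistics and maps $\cH(P)$ to $\cH(P-k)$. Set
\begin{equation}\label{F}
F(k)=\chi_\kappa(k)v(k)\sum_s\ch_s\big(\beta_s(k)-R(k)\big)\rho_s(k)\Psi .
\end{equation}

\begin{lemma}[pull-through]\label{lem:pull}
$\int\|a(k)\Psi-F(k)\|^2dk\le C\kappa$.
\end{lemma}

\begin{proof}
Let $b(k)=a(k)-f_I(k)$. Choose $\lambda$ with $H_\kappa(P)+\lambda\ge1$ for all $\kappa$ and $P$. For $\Phi$ in the form domain put $\Phi_\kappa=(H_\kappa(P)+\lambda)^{-1}\Phi$. If $\kappa>0$, the standard pull-through formula for $\HN_\kappa(P)$, conjugated with $U$, reads
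\begin{equation}\label{pull}
b(k)\Phi_\kappa=\big(H_\kappa(P-k)+\lambda+\omega(k)\big)^{-1}\big(b(k)\Phi-G_I(k)\Phi_\kappa\big)\quad\text{for a.e. }k .
\end{equation}
As $\kappa\to0$ we have $\Phi_\kappa\to\Phi_0$ in $\cQ$. Hence $a(k)\Phi_\kappa\to a(k)\Phi_0$ for almost every $k$, along a subsequence. For fixed $k\ne0$, the multiplication operators $f_I(k)$, $G_I(k)$ and the resolvents converge in norm. So \eqref{pull} also holds for $\kappa=0$.

Now take $P=P_\kappa$ and $\Phi=(H_\kappa(P_\kappa)+\lambda)\Psi$. For $|k|\ge\kappa$, \eqref{pull} becomes
\[
a(k)\Psi=F(k)+R(k)b(k)\Theta .
\]
For $|k|<\kappa$ both $a(k)\Psi$ and $F(k)$ vanish. If $\kappa=0$, then $\Theta=0$. If $\kappa>0$, then $\int_{|k|\ge\kappa}\|b(k)\Theta\|^2dk\le C\kappa^{-1}\|\Theta\|_\cQ^2\le C\kappa^3$, and \eqref{R} gives the claim.
\end{proof}

\subsection{Hard bosons}

\begin{lemma}\label{lem:hard}
$\|F(k)\|\le C|k|^{-2}$ for $|k|\ge1$.
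\end{lemma}

\begin{proof}
For a species of finite mass, $\beta_s\le C|k|^{-2}$. To estimate the resolvent we use the commutator of Lieb and Yamazaki \cite{ly},
\[
ke^{-ik\cdot x_j}=e^{-ik\cdot x_j}p_j-p_je^{-ik\cdot x_j}.
\]
For $\Phi\in\cH^+$ it gives
\[
|\la R(k)\Phi,\rho_s(k)\Psi\ra|\le C|k|^{-1}\|R(k)\Phi\|_\cQ\|\Psi\|_\cQ ,
\]
with the form norms taken in the fibers $P_\kappa-k$ and $P_\kappa$. By \eqref{equiv} and \eqref{R}, $\|R(k)\Phi\|_\cQ\le C|k|^{-1/2}\|\Phi\|$. Thus $\|R(k)\rho_s(k)\Psi\|\le C|k|^{-3/2}$.

For the infinitely heavy particle, $\rho_s=1$ on $\{X=0\}$, $\beta_s=1/\omega$, and $H_\kappa(P)$ is independent of $P$. Hence $(\beta_s-R)\Psi=\beta_sR\Theta$, whose norm is at most $C|k|^{-2}$. Multiplying by $v\le C|k|^{-1/2}$ proves the lemma.
\end{proof}

\subsection{Soft bosons}

The next bound needs no spatial localization. It is a variational form of the use of the curvature of the mass shell in \cite{hahisi}.

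\begin{lemma}\label{lem:soft}
$\|F(k)\|\le C|k|^{-1}+C\delta^{1/2}|k|^{-3/2}$ for $\kappa\le|k|\le1$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_s(k)$. By \eqref{IMS},
\[
(\q_\kappa-E_\kappa)(\rho\Psi)+(\q_\kappa-E_\kappa)(\bar\rho\Psi)\le2\re\la|\rho|^2\Psi,\Theta\ra+Ck^2\le Ck^2 .
\]
By \eqref{cone} the second term on the left is at least $-C\delta|k|$. Therefore
\[
\|K(k)^{1/2}\rho\Psi\|^2\le C(k^2+\delta|k|).
\]
The definitions of $\beta_s$ and $R$ give
\[
\beta_s-R=\beta_s\Big(RK-\Big(\delta|k|+\frac{k^2}{2m_s}\Big)R\Big).
\]
With \eqref{R} we conclude that $\|(\beta_s-R)\rho\Psi\|\le C\beta_s(|k|^{1/2}+\delta^{1/2})$. Since $v\beta_s\le C|k|^{-3/2}$, the lemma follows.
\end{proof}

For $\kappa>0$, the second term in Lemma \ref{lem:soft} has squared $L^2$-norm $C\delta\log(1/\kappa)$, which tends to $0$ with $\kappa$. For $\kappa=0$ it is absent.

\section{Proof of the main theorem}\label{sec:proof}

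\begin{lemma}[compactness]\label{lem:compact}
Let $\Psi_n$ be vectors as in Section \ref{sec:number}, belonging to parameters $\kappa_n\ge0$ with $\kappa_n\to0$. Then $(\Psi_n)$ has a norm convergent subsequence.
\end{lemma}

\begin{proof}
By \eqref{diff} and Lemma \ref{lem:ekeland}, $\q(\Psi_n)\to E$. So \eqref{tight} gives
\begin{equation}\label{tight2}
\limsup_n\|h_L\Psi_n\|^2\le C/L^2 .
\end{equation}
By Lemmas \ref{lem:pull}--\ref{lem:soft}, $\la\Psi_n,\nf\Psi_n\ra\le C$. Let $F_n$ be the function \eqref{F} for $\Psi_n$. The same lemmas show that, given $\varepsilon>0$, there is a compact shell $\mathcal A\subset\R^3\setminus\{0\}$ with
\[
\limsup_n\int\|a(k)\Psi_n-1_{\mathcal A}(k)F_n(k)\|^2dk\le\varepsilon .
\]

On $\mathcal A$, and for large $n$, the function $\chi_{\kappa_n}v$ is Lipschitz uniformly in $n$, and so are the $\beta_s$. The same holds for $R(k)$ in operator norm. This follows from the resolvent identity, because $R(k)$ is bounded from $\cH^+$ to $\cQ$ and the forms are locally Lipschitz in $P$. Finally, on $\{X=0\}$,
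\[
\|(\rho_s(k)-\rho_s(k'))\Psi_n\|\le CL|k-k'|+C\|h_L\Psi_n\| .
\]
Partition $\mathcal A$ into finitely many cells of small diameter. By \eqref{tight2} they can be chosen so that, for all large $n$, the oscillation of $F_n$ on each cell is at most $(\varepsilon/|\mathcal A|)^{1/2}$. Let $\Pi$ be the projection in $L^2(\R^3)$ onto the span of the indicator functions of the cells. Then
\[
\limsup_n\la\Psi_n,d\Gamma(1-\Pi)\Psi_n\ra=\limsup_n\big\|(1-\Pi)\,a(\cdot)\Psi_n\big\|^2_{L^2(dk)}\le4\varepsilon .
\]

We have $1-\Gamma(\Pi)\le d\Gamma(1-\Pi)$ and $1_{\{\nf>\nu\}}\le\nf/\nu$. So for large $L$ and $\nu$, all but finitely many $\Psi_n$ lie within distance $C\sqrt\varepsilon$ of
\[
g_L\,\Gamma(\Pi)1_{\{\nf\le\nu\}}\Psi_n .
\]
These functions on $\{X=0\}$ have a common compact support, take values in a fixed finite dimensional space, and are bounded in $H^1$. By Rellich's theorem they form a precompact set. As $\varepsilon$ was arbitrary, $(\Psi_n)$ is precompact.
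\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii) and (iv)]
Let $E(P_0)=E$ and choose $0<\kappa_n\to0$. By Lemma \ref{lem:compact} we may assume that $\Psi_n\to\Psi$ with $\|\Psi\|=1$. The $\Psi_n$ are bounded in $\cQ$, and $P_{\kappa_n}\to P_0$. By \eqref{diff} and the continuity in $P$, the form of $H(P_0)$ evaluated at $\Psi_n$ tends to $E$. A closed semibounded form is lower semicontinuous, so its value at $\Psi$ is at most $E$. Hence $H(P_0)\Psi=E\Psi$.

Lemma \ref{lem:compact} with $\kappa_n=0$ shows that the unit sphere of the eigenspace is compact. Thus the multiplicity is finite. The decay in $r$ is Proposition \ref{prop:decay}. The bound on $a(k)\Psi$ is the case $\kappa=0$ of Lemmas \ref{lem:pull}--\ref{lem:soft}.
\end{proof}

\section{Charges of opposite sign}\label{sec:opposite}

Let $u=0$. The two signs play symmetric roles, so we may assume that $I_-$ contains no two identical fermions. We write $x$ for the positions of the particles in $I_+$ and $y$ for those in $I_-$. Put
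\[
w(x,y)=\sum_{i\in I_+,\,j\in I_-}\frac1{1+|x_i-y_j|^2},\qquad c_0=\frac1{4\pi^2}\min_{i,j}|\ch_i\ch_j| .
\]
The function $w$ is strictly positive, bounded, and Lipschitz. We show that a weak additional attraction does not lower the energy to first order.

\begin{proposition}\label{prop:repulsion}
For $0<\tau\le1/2$,
\[
H-c_0\tau w\ge E(I_+)+E(I_-)-C\tau^{3/2}.
\]
\end{proposition}

\begin{proof}
It suffices to bound $\HN_\kappa-c_0\tau w$ and to let $\kappa\to0$. Let $E_\kappa^\pm$ be the bottom of the spectrum of the cutoff Hamiltonian of $I_\pm$. Consider vectors
\[
\Phi=\varphi_+(x)\,\varphi_-(y)\,e^{a^*(h)}\Omega ,
\]
where $\Omega$ is the vacuum, $h\in C_c(\R^3\setminus\{0\})$, and $\varphi_\pm\in C_c^\infty$ have the prescribed symmetry. These vectors span a dense subspace of $\cH$. It is therefore enough to bound the exponential growth rate of
\[
Z_T=\la\Phi,e^{-T(\HN_\kappa-c_0\tau w)}\Phi\ra
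\]
as $T\to\infty$, by a number independent of $\Phi$.

\emph{Step 1: the path integral.} Let $\mathcal W$ be the kernel \eqref{W} with the integration restricted to $|k|\ge\kappa$. It is real, and
\begin{equation}\label{WW}
\int_0^\infty\sup_z|\mathcal W(z,t)-W_\kappa(z,t)|\,dt\le C\kappa .
\end{equation}
Let $x(t)$, $y(t)$ be independent Brownian motions, with variance $t/m_j$ in each coordinate of particle $j$. Let $\mathbb E$ include the integration over the starting points. The Feynman--Kac formula for the cutoff Nelson model (see, e.g., \cite{mm}) gives
\begin{align*}
Z_T=e^{\la h,e^{-T\omega}h\ra}\,\mathbb E\Big[&\overline{\varphi_+(x(0))}\varphi_+(x(T))\,e^{\mathcal S_+-\mathcal B_+}\,e^{-\int_0^T\mathcal V(x(s),s)\,ds}\\
&\times\overline{\varphi_-(y(0))}\varphi_-(y(T))\,e^{\mathcal S_--\mathcal B_-}\Big].
\end{align*}
With $G_\pm(s)$ denoting $G_{I_\pm}$ evaluated along the path at time $s$, the terms are
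\begin{align*}
\mathcal S_\pm&=\int_0^T\!dt\int_0^t\!ds\,\la G_\pm(s),e^{-(t-s)\omega}G_\pm(t)\ra-T\sum_{j\in I_\pm}\la G_j,f_j\ra,\\
\mathcal B_\pm&=\int_0^T\big(\la h,e^{-s\omega}G_\pm(s)\ra+\la G_\pm(s),e^{-(T-s)\omega}h\ra\big)ds,\\
\mathcal V(x,s)&=\sum_{i\in I_+,\,j\in I_-}|\ch_i\ch_j|\int_0^T\mathcal W(x_i-y_j(t),|t-s|)\,dt-c_0\tau\,w(x,y(s)).
\end{align*}
The actions $\mathcal S_\pm$ are real, and $|\mathcal B_\pm|\le C_h$ uniformly in $T$.

\emph{Step 2: the positive charges.} Fix the path $y$. Then $\mathcal V$ is a bounded, continuous, time dependent potential for $I_+$, symmetric under the exchange of identical particles. Let $\HN_+$ be the cutoff Hamiltonian of $I_+$. Approximate $\int\mathcal V\,ds$ by Riemann sums. This shows that the integral over the paths $x$, including the prefactor, is a limit of matrix elements of the products
\[
\prod_{l=1}^ne^{-(T/n)\HN_+}\,e^{-(T/n)\mathcal V(\cdot,\,lT/n)}
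\]
in the vector $\varphi_+e^{a^*(h)}\Omega$. Each factor preserves the statistics of $I_+$. So the modulus of that integral is at most
\[
C_\Phi\exp\Big(-TE_\kappa^+-\int_0^T\inf_x\mathcal V(x,s)\,ds\Big).
\]

The kernel $W_\kappa$ is positive, and $4\pi^2W_\kappa(z,t)\ge(1+z^2)^{-1}$ for $t\le1/2$. By \eqref{WW} we therefore have $\mathcal V\ge-C$ always, and for $s\le T-\tau$,
\begin{align*}
\mathcal V(x,s)&\ge-C\kappa+c_0\int_s^{s+\tau}\big(w(x,y(t))-w(x,y(s))\big)dt\\
&\ge-C\kappa-C\int_s^{s+\tau}|y(t)-y(s)|\,dt .
\end{align*}
Let $\sqrt\tau\,\mathcal M_n$ be the oscillation of $y$ on $[n\tau,(n+1)\tau]$. The $\mathcal M_n$ are independent. Their common law does not depend on $\tau$ and has all exponential moments. We obtain
\[
-\int_0^T\inf_x\mathcal V\,ds\le C+C\kappa T+\mathcal Y,\qquad\mathcal Y=C\tau^{5/2}\sum_{0\le n\le T/\tau}\mathcal M_n .
\]

\emph{Step 3: the negative charges.} Let $\mathbb E_-$ be the integral over the paths $y$ with the positive weight $|\varphi_-(y(0))||\varphi_-(y(T))|$. So far we have shown that
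\[
Z_T\le C_\Phi\,e^{-T(E_\kappa^+-C\kappa)}\,\mathbb E_-\big[e^{\mathcal S_-+\mathcal Y}\big].
\]
With $\vartheta=\tau^{3/2}$, H\"older's inequality gives
\[
\mathbb E_-\big[e^{\mathcal S_-+\mathcal Y}\big]\le\mathbb E_-\big[e^{\mathcal S_-}\big]^{1-\vartheta}\,\mathbb E_-\big[e^{2\mathcal S_-}\big]^{\vartheta/2}\,\mathbb E_-\big[e^{2\mathcal Y/\vartheta}\big]^{\vartheta/2}.
\]
We bound the three expectations in turn.

The first is the matrix element of the semigroup of $I_-$ in the vector $|\varphi_-|\Omega$. This vector is admissible, because $I_-$ contains no identical fermions. So the first expectation is at most $C_\Phi e^{-TE_\kappa^-}$.

The second is the same matrix element for the charges $\sqrt2\,\ch_j$. By \eqref{equiv} it is at most $C_\Phi e^{CT}$, uniformly in $\kappa$.

For the third, $2\mathcal Y/\vartheta=C\tau\sum_n\mathcal M_n$, and the expectation of $e^{C\tau\mathcal M_n}$ is at most $e^{C'\tau}$. By independence the third expectation is at most $C_\Phi e^{CT}$.

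Altogether
\[
\HN_\kappa-c_0\tau w\ge E_\kappa^++(1-\vartheta)E_\kappa^--C\vartheta-C\kappa ,
\]
and $\kappa\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absence}]
Letting $\tau\to0$ in Proposition \ref{prop:repulsion} gives $E\ge E(I_+)+E(I_-)$. For the reverse inequality, use \eqref{symm} and Proposition \ref{prop:coulomb} (ii). Let first $R\to\infty$ and then $L\to\infty$. Here $E(S,B(0,L))\to E(S)$, since compactly supported states are dense in the form domain.

By continuity in $P$, Proposition \ref{prop:repulsion} holds on every fiber. If $H(P)\Psi=E\Psi$ and $\|\Psi\|=1$, it gives $c_0\la\Psi,w\Psi\ra\le C\tau^{1/2}$ for all small $\tau$. This is impossible, because $w>0$.
\end{proof}

The same argument shows that $\la\Psi_n,w\Psi_n\ra\to0$ along every minimizing sequence. So the ground state is lost because opposite charges separate, and not because of the choice of infrared representation.

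\section{Outlook and open problems}\label{sec:outlook}

We expect that equal signs are necessary for binding in all cases, but we have not proved this. The proof of Proposition \ref{prop:repulsion} treats one sign class by operator norms and needs a positive path measure for the other. No such measure is available if both classes contain identical fermions, or in general if $u\ne0$. In these cases Proposition \ref{prop:coulomb} only shows that well separated clusters of opposite total charge repel.

Theorem \ref{thm:main} gives finite multiplicity, not uniqueness. Matte and M{\o}ller \cite{mm} prove that their non-Fock semigroups improve positivity when the Pauli principle is ignored. With fermions one must expect degenerate ground states. For $u\ne0$ we have no uniqueness result.

If all masses are finite, we have parametrized the moving atom by its velocity. This leaves out any total momentum at which the energy-momentum relation lies strictly above its convex hull. For fermions it is also open whether the minimum at $u=0$ is attained at $P=0$; the same question is raised for QED in \cite{lms}.

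\appendix
\section{Two auxiliary estimates}

The first estimate goes back to Nelson \cite{ne}. Its extension to massless bosons is in \cite[Appendix A]{hhs}. Put $\|g\|_*=\|(|k|^{-1/2}+|k|^{-1/4})g\|_{L^2}$.

\begin{lemma}\label{lem:A1}
We have $\|a(g)\Psi\|\le C\|g\|_*\|\hf^{1/2}\Psi\|$ and
\[
|\la\Phi,a(g)a(g')\Psi\ra|\le C\|g\|_*\|g'\|_*\|(\hf+1)^{1/2}\Phi\|\,\|(\hf+1)^{1/2}\Psi\| .
\]
In particular the left side extends by continuity to all $\Phi,\Psi\in D(\hf^{1/2})$ and all $g,g'$ of finite norm.
\end{lemma}

\begin{proof}
The first bound is the Schwarz inequality. For the second, split $g$ and $g'$ at $|k|=1$. If one of the two functions, say $g$, is supported in $\{|k|\le1\}$, move $a(g)$ to the left and use $\|a^*(g)\Phi\|\le C\|g\|_*\|(\hf+1)^{1/2}\Phi\|$.

Now let both be supported in $\{|k|>1\}$. Let $N'$ count the bosons in this region, so that $N'\le C\hf$. With all integrals taken over this region, the Schwarz inequality gives
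\begin{align*}
\|(N'+1)^{-1/2}a(g)a(g')\Psi\|^2&\le\|g\|_*^2\|g'\|_*^2\iint\sqrt{|k||k'|}\,\|(N'+1)^{-1/2}a(k')a(k)\Psi\|^2dk'dk\\
&\le\|g\|_*^2\|g'\|_*^2\int|k|\,\|a(k)\Psi\|^2dk .
\end{align*}
In the last step we used $2\sqrt{|k||k'|}\le|k|+|k'|$ and the symmetry in $k,k'$.
\end{proof}

The second estimate is a standard bound on Schur multipliers. Let $O'=B(a,L)$, and let $O''$ and $\mathcal O$ be as in Section \ref{sec:cluster}. Fix $i\in S'$, $j\in S''$, a unit vector $\Psi\in L^2(\mathcal O;\cF\otimes\cF)$, and a contraction $\mathcal T$ on this space. Consider functions on $O'\times O''$ of the form
\[
\psi(x,y)=\int\alpha_\sigma(x)\gamma_\sigma(y)\,d\nu(\sigma),
\]
where $\nu$ is a finite complex measure and $\alpha$, $\gamma$ are measurable with $|\alpha|,|\gamma|\le1$. Put
\[
\Lambda^{ij}(\psi)=\int\la\Psi,\gamma_\sigma(x_j)\,\mathcal T\,\alpha_\sigma(x_i)\Psi\ra\,d\nu(\sigma).
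\]

\begin{lemma}\label{lem:A2}
$\Lambda^{ij}(\psi)$ depends only on $\psi$, and linearly so. If $\psi$ is the restriction of a continuous function on $B(a,2L)\times O''$ which is smooth in $x$, then
\[
|\Lambda^{ij}(\psi)|\le C\max_{|n|\le4}L^{|n|}\sup_{B(a,2L)\times O''}|\partial_x^n\psi| ,
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
If $\mathcal T$ has finite rank, with kernel $\mathcal T(x,x')$, then
\[
\Lambda^{ij}(\psi)=\iint\la\Psi(x),\mathcal T(x,x')\Psi(x')\ra\,\psi(x_i',x_j)\,dx\,dx' ,
\]
which depends only on $\psi$. A general $\mathcal T$ is a strong limit of finite rank contractions, and dominated convergence proves the first claim.

Clearly $|\Lambda^{ij}(\psi)|$ is at most the total variation of $\nu$. Multiply $\psi$ by a smooth function of $(x-a)/L$ which equals $1$ on $B(a,L)$ and is supported in the interior of $B(a,2L)$. Expand the product in a Fourier series in $x$ on the cube of side $4L$ centered at $a$. On $O'\times O''$ this gives
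\[
\psi(x,y)=\sum_{l\in\mathbb Z^3}c_l(y)\,e^{i\pi l\cdot(x-a)/2L}.
\]
Four integrations by parts bound $\sup_y|c_l(y)|$ by $C(1+|l|)^{-4}$ times the maximum in the statement. This is summable over $\mathbb Z^3$.
\end{proof}

\end{document}
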